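\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Commuting Extensions Beyond $4n/3$:\\ Uniqueness Thresholds and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commuting extension of $p$ matrices of size $n$ is a tuple of commuting matrices of size $r>n$ having the given ones as top left blocks. For $p\geq 3$ and generic inputs admitting such an extension, Koiran proved that it is essentially unique and computable in polynomial time when $r\leq 4n/3$. He left open the case of two matrices and the range $4n/3<r<2n$. We prove the following.
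\begin{itemize}
\item[(i)] Uniqueness, minimality and a polynomial time algorithm hold for three matrices when $r<3n/2$, and for $2k+1$ matrices when $r<\frac{2k+1}{k+1}n-(k-1)$.
\item[(ii)] For two matrices they hold when $r\leq (5n-2)/4$. In characteristic $0$ and for $n\geq 11$, generic uniqueness for two matrices holds if and only if $r\leq 3n/2-1$.
\item[(iii)] For $n\geq 4$ and $p\geq r-1$ they hold for all $r\leq 2n-1$, which is optimal.
\end{itemize}
Uniqueness is always among all commuting extensions, diagonalizable or not. As an application, generic tensors of format $n\times n\times 3$ can be decomposed efficiently up to rank $(5n-2)/4$.
\end{abstract}

\section{Introduction}

Fix a field $K$ and integers $n<r$. Throughout the paper, $s=r-n$. Given $A_1,\ldots,A_p\in M_n(K)$, we look for pairwise commuting matrices
\begin{equation}\label{eq:block}
Z_i=\begin{pmatrix}A_i&B_i\\ C_i&D_i\end{pmatrix}\in M_r(K),\qquad i=1,\ldots,p.
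\end{equation}
Such a tuple $Z$ is a {\em commuting extension} (for short, an {\em extension}) of size $r$ of the tuple $A$. The name comes from work on cubature formulas~\cite{DST}, and the idea already underlies Strassen's lower bound for tensor rank~\cite{Str}. For $M\in GL_s(K)$, replacing $(B_i,C_i,D_i)$ by $(B_iM,M^{-1}C_i,M^{-1}D_iM)$ gives another extension, which we call {\em equivalent} to $Z$. We say that $Z$ is {\em essentially unique} if every extension of size $r$ over the algebraic closure $\Kb$ is equivalent to it.

Koiran~\cite{K1} gave rank conditions on three matrices which imply essential uniqueness and lead to a polynomial time algorithm. They require $r\leq 4n/3$, and in this range they hold in the following model. Let $K$ be infinite, let $Z_i=R^{-1}\Delta_iR$ with $R\in GL_r(K)$ and the $\Delta_i$ diagonal, and let $A_i$ be the top left block of $Z_i$. A property holds {\em generically} if it holds for all $(R,\Delta_1,\ldots,\Delta_p)$ in a nonempty Zariski open set.

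\subsection{Our results}

We first state the uniqueness criterion for three matrices. For $\nu\in K^3$ let
$$\Omega_\nu=\nu_1[A_2,A_3]+\nu_2[A_3,A_1]+\nu_3[A_1,A_2].$$

\begin{theorem}\label{th:three}
Suppose that there is a nonempty finite set $\cN\subseteq K^3$ such that:
\begin{itemize}
\item[(i)] $\rk\Omega_\nu=2s$ for all $\nu\in\cN$;
\item[(ii)] the triples of row vectors $(c_1,c_2,c_3)$ with $(c_1x,c_2x,c_3x)\in K\nu$ for all $\nu\in\cN$ and $x\in\ker\Omega_\nu$ form a space of dimension at most $s$.
\end{itemize}
Then $(A_1,A_2,A_3)$ has no extension of size less than $r$. An extension of size $r$ over $\Kb$, if there is one, is essentially unique and equivalent to an extension over $K$. The hypotheses hold generically for every $r<3n/2$.
\end{theorem}

Similar criteria for $2k+1$ matrices and for two matrices appear in Section~\ref{sec:unique}. They give the first two cases of our main theorem. Running times count arithmetic operations and equality tests in $K$.

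\begin{theorem}\label{th:main}
Let $K$ be infinite, and assume one of the following:
\begin{itemize}
\item[(a)] $p=2$ and $r\leq(5n-2)/4$;
\item[(b)] $p\geq 2k+1$ and $(k+1)\lceil s/k\rceil<n$, for some $k\geq 1$;
\item[(c)] $n\geq 4$, $r\leq 2n-1$ and $p\geq r-1$.
\end{itemize}
Then generically $Z$ is essentially unique, $A$ has no smaller extension, and an extension equivalent to $Z$ can be computed from $A$ by solving linear systems. The algorithm runs in deterministic polynomial time in case (a), and in case (b) for fixed $k$. It runs in randomized time polynomial in $n,p,2^k$ in case (b), and in randomized polynomial time in case (c).
\end{theorem}

The inequality in (b) holds whenever $r<\frac{2k+1}{k+1}n-(k-1)$. The bound on $r$ in (c) is optimal, since uniqueness fails at $r=2n$ for every $p$. For two matrices we also determine the exact range of uniqueness.

\begin{theorem}\label{th:exact}
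Let $K$ have characteristic $0$, let $p=2$ and $n\geq 11$. If $r\leq 3n/2-1$, then generically $Z$ is essentially unique. If $r>3n/2-1$, no pair of matrices has an essentially unique extension of size $r$.
\end{theorem}

Theorem~\ref{th:main} has the following consequence. Its case $p=2$ answers a question from~\cite{K2}, where even rank $1.01n$ was left open.

\begin{corollary}\label{cor:tensor}
In the cases of Theorem~\ref{th:main}, a sum of $r$ generic rank one tensors of format $n\times n\times(p+1)$ can be decomposed within the same time bounds, plus one matrix diagonalization.
\end{corollary}

\subsection{Earlier work}

The best previous algorithms are Koiran's~\cite{K1,K2} and that of Kothari, Moitra and Wein~\cite{KMW}. The latter authors decompose generic tensors up to rank $(2-\epsilon)n$ when the number of slices is large in terms of $\epsilon$, and they deduce an algorithm for commuting extensions. Their generic guarantee needs at least 18 slices, that is, 17 matrices, and then reaches $r=14n/9-O(1)$ (see the comparison in~\cite{K2}). Their uniqueness theorem concerns tensor decompositions, which correspond to diagonalizable extensions. The table shows the limit of $r/n$ reached in polynomial time.
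\begin{center}
\begin{tabular}{l|ccccc}
number of matrices&2&3&5&7&17\\ \hline
\cite{K1,KMW}&--&$4/3$&$4/3$&$4/3$&$14/9$\\
this paper&$5/4$&$3/2$&$5/3$&$7/4$&$17/9$
\end{tabular}
\end{center}
When $p$ is as large as in case (c), the diagonalizable extension can often be found by known decomposition algorithms~\cite{JLV,Siv}. The point of (c) is that it excludes every other extension, up to $r=2n-1$.

Theorem~\ref{th:exact} is closely related to the generic identifiability of $n\times n\times 3$ tensors, whose generic rank was studied by Strassen~\cite{Str} (see also~\cite{Ott}). Identifiability was verified by computer for $n\leq 70$ in~\cite{COV}, apart from the exceptions $(n,r)=(4,5)$ and $(6,8)$. These show that some lower bound on $n$ is needed in Theorem~\ref{th:exact}. Massarenti and Mella~\cite{MM} reduce identifiability in rank $r$ to non-defectivity in rank $r+1$, but their criterion does not apply to the last value $r=\lfloor 3n/2\rfloor-1$.

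\subsection{Methods}

Each uniqueness proof identifies the row space of $(C_1\,|\cdots|\,C_p)$, from which the rest of the extension follows by linear algebra. For $2k+1$ matrices we use the Koszul flattenings of Landsberg and Ottaviani~\cite{LO}, which were first applied to overcomplete decomposition in~\cite{KMW}. We apply them to a whole family of $2k$-tuples of linear combinations of the $A_i$, and no search for rank one matrices is needed. For two matrices we use a linear system in the spirit of moment matrix extension~\cite{BCMT}. Genericity is reduced by Gale duality~\cite{EP} to interpolation problems with short explicit solutions. The proof of Theorem~\ref{th:exact} combines this reduction with the tangent space approach to identifiability of~\cite{CO}.

\subsection{Further work}

Two gaps remain. For fixed $p\geq 3$ we do not determine the exact range of uniqueness. In particular, we could not decide whether a bounded number of matrices suffices for all $r<2n$. For two matrices we have no efficient algorithm between $5n/4$ and $3n/2$.

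\subsection{Organization of the paper}

Section~\ref{sec:non} gives the obstructions to uniqueness. The criteria are proved in Section~\ref{sec:unique} and turned into algorithms in Section~\ref{sec:algo}. Section~\ref{sec:generic} shows that they hold generically, which gives Theorem~\ref{th:three} and cases (a) and (b) of Theorem~\ref{th:main}. The two optimal ranges are established in Section~\ref{sec:exact}.

\section{Obstructions to uniqueness}\label{sec:non}

As observed in~\cite{K1}, the nilpotent matrices $\left(\begin{smallmatrix}A_i&-A_i\\ A_i&-A_i\end{smallmatrix}\right)$ always form an extension of size $2n$. After padding with zeros, this shows that a nonzero diagonalizable extension of size $r\geq 2n$ is never essentially unique. For two matrices uniqueness fails earlier. We use the theorem of Motzkin and Taussky~\cite{MT}: the variety of commuting pairs in $M_r(\Kb)^2$ is irreducible of dimension $r^2+r$, and the simultaneously diagonalizable pairs are dense in it.

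\begin{proposition}\label{prop:non}
If $2r\geq 3n-1$, no pair has an essentially unique extension of size $r$.
\end{proposition}
\begin{proof}
The extensions of a pair form a fiber of a map from this variety to $M_n(\Kb)^2$. A nonempty fiber has dimension at least $r^2+r-2n^2$, and an equivalence class has dimension at most $s^2$. The difference is $2rn+r-3n^2\geq r-n>0$.
\end{proof}

\section{Uniqueness Theorems}\label{sec:unique}

\subsection{The bottom left blocks}

Let $P=K^p$, with basis $e_1,\ldots,e_p$. We identify a tuple of matrices $(X_i)$ with the matrix $X=\sum_iX_i\otimes e_i$, whose entries lie in the exterior algebra of $P$. Thus $A\wedge A=\sum_{i<j}[A_i,A_j]\otimes e_i\wedge e_j$. The $Z_i$ commute if and only if $Z\wedge Z=0$, and the left blocks of this equation read
\begin{equation}\label{eq:wedge}
B\wedge C=-A\wedge A,\qquad D\wedge C=-C\wedge A.
\end{equation}
Let $\cC(Z)\subseteq K^{1\times n}\otimes P$ be the span of the $s$ rows of $C$. We call $Z$ {\em nondegenerate} if $x\wedge C\neq 0$ for every nonzero $x\in K^{1\times s}\otimes P$, and $Bt\neq0$ for every nonzero $t\in K^s$. In this case $\dim\cC(Z)=s$.

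\begin{lemma}\label{lem:basic}
Let $Z$ be a nondegenerate extension of $A$ over $\Kb$. Every extension $Z'$ of size $r$ with $\cC(Z')\subseteq\cC(Z)$ is equivalent to $Z$. If the rows of $C$ are replaced by any basis of $\cC(Z)$, the linear systems~\eqref{eq:wedge} have a unique solution $(B,D)$, which gives an extension equivalent to $Z$.
\end{lemma}
\begin{proof}
Write $C'=MC$. Then $B'M\wedge C=B\wedge C$, so $B'M=B$, and $M$ is invertible by the condition on $B$. Up to equivalence we may assume $C'=C$ and $B'=B$. Then $D'\wedge C=D\wedge C$, so $D'=D$. For the last claim, a change of basis of $\cC(Z)$ is realized by an equivalence, and the solution is unique by the condition on $C$.
\end{proof}

An extension of size less than $r$, padded with zeros, is degenerate. So $A$ has no smaller extension as soon as all its extensions of size $r$ are nondegenerate.

\begin{lemma}\label{lem:glue}
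Let $2\leq p_0\leq p$ and let $Z$ be an extension with $\rk C_1=s$. If $(Z_1,\ldots,Z_{p_0-1},Z_l)$ is essentially unique for each $l\geq p_0$, then so is $Z$. Moreover, $Z$ can be recovered up to equivalence from extensions equivalent to these subtuples.
\end{lemma}
\begin{proof}
An equivalence is determined by its effect on $C_1$. Hence the equivalences between the subtuples of two extensions all coincide. To recover $Z$, normalize the given extensions so that they share the same block $C_1$.
\end{proof}

\subsection{An odd number of matrices}

Let $p=2k+1$. For a nonzero $\nu\in P$, the space $P_\nu=P/K\nu$ has dimension $2k$. Define
$$\Omega_\nu:K^n\otimes\Lambda^{k-1}P_\nu\to K^n\otimes\Lambda^{k+1}P_\nu,\qquad x\mapsto A\wedge A\wedge x.$$
Call $\nu$ {\em tight} if $\rk\Omega_\nu=s\binom{2k}{k}$. For a set $\cN$ of tight vectors, let $\cC_\cN$ be the space of all $c\in K^{1\times n}\otimes P$ such that $c\wedge x=0$ in $\Lambda^kP_\nu$ for all $\nu\in\cN$ and all $x\in\ker\Omega_\nu$. For $k=1$ these are the objects of Theorem~\ref{th:three}.

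\begin{theorem}\label{th:odd}
Suppose that $\dim\cC_\cN\leq s$ for some nonempty finite set $\cN$ of tight vectors. Then every extension $Z$ of size $r$ over $\Kb$ is nondegenerate and satisfies $\cC(Z)=\cC_\cN\otimes\Kb$. Consequently $Z$ is essentially unique and equivalent to an extension over $K$, and there is no smaller extension.
\end{theorem}
\begin{proof}
We work over $\Kb$. By~\eqref{eq:wedge}, $-\Omega_\nu$ is the composition
\begin{equation}\label{eq:factor}
K^n\otimes\Lambda^{k-1}P_\nu\xrightarrow{\ C_\nu\ }K^s\otimes\Lambda^{k}P_\nu\xrightarrow{\ B_\nu\ }K^n\otimes\Lambda^{k+1}P_\nu
\end{equation}
of the multiplications by $C$ and by $B$. So $\nu$ is tight if and only if $C_\nu$ is surjective and $B_\nu$ is injective. In that case $\ker\Omega_\nu=\ker C_\nu$, whence $\cC(Z)\subseteq\cC_\cN$.

Injectivity of $B_\nu$ gives the condition on $B$. If $x\wedge C=0$ and $\nu$ is tight, then $x$ annihilates $K^s\otimes\Lambda^kP_\nu$, so $x\in K^{1\times s}\otimes\nu$. The tight vectors form a nonempty open set, so two of them are independent and $x=0$. Thus $Z$ is nondegenerate and $\dim\cC(Z)=s$, which gives $\cC(Z)=\cC_\cN$. Now apply Lemma~\ref{lem:basic} with a basis defined over $K$.
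\end{proof}

\begin{remark}
Over an infinite field, if a triple has an extension of size $r$ and satisfies the hypotheses of~\cite[Theorem~1]{K1}, then its transpose satisfies those of Theorem~\ref{th:three}. Indeed, for the transpose, $e_1,e_2,e_3$ are tight and the row spaces of $C_1,C_2,C_3$ are of dimension $s$ and in direct sum. The constraints from $e_1,e_2,e_3$ force $c_i=t_iC_i$. Any further tight vector with nonzero coordinates forces $t_1=t_2=t_3$.
\end{remark}

\subsection{Two matrices}

Let $p=2$, and let $E$ be the row space of $[A_1,A_2]$. Put $d=6s$, $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$. Consider the families of row vectors $m_\alpha\in K^{1\times n}$, indexed by $\alpha\in\mathbb N^2$ with $|\alpha|\leq d$, such that
\begin{equation}\label{eq:moment}
m_0=0,\qquad m_{\alpha+\epsilon_i}-m_\alpha A_i\in E\quad\text{for }|\alpha|<d,\ i=1,2.
\end{equation}
Let $\cC_*$ be the space of pairs $(m_{\epsilon_1},m_{\epsilon_2})$ arising from such families.

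\begin{theorem}\label{th:two}
If $\rk[A_1,A_2]=2s$ and $\dim\cC_*\leq s$, the conclusions of Theorem~\ref{th:odd} hold with $\cC_*$ in place of $\cC_\cN$.
\end{theorem}
\begin{proof}
For any extension, $[A_1,A_2]=B_2C_1-B_1C_2$. Hence $(B_2\,|\,{-B_1})$ and $\binom{C_1}{C_2}$ have rank $2s$. So the extension is nondegenerate, and $E$ is the sum of the row spaces of $C_1$ and $C_2$. Given $t\in K^{1\times s}$, let $m_\alpha$ consist of the first $n$ entries of $(0\ \,t)Z_1^{\alpha_1}Z_2^{\alpha_2}$. Then $m_{\alpha+\epsilon_i}-m_\alpha A_i$ lies in the row space of $C_i$, and $m_{\epsilon_i}=tC_i$. Thus $\cC(Z)\subseteq\cC_*$, and we conclude as before.
\end{proof}

\section{Computing the extensions}\label{sec:algo}

The following algorithm serves for both criteria.
\begin{enumerate}
\item Compute $\cC_*$ if $p=2$, or $\cC_\cN$ if $p=2k+1$. Reject if its dimension is not $s$.
\item Take a basis of this space as the rows of $C$.
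\item Solve~\eqref{eq:wedge} for $B$ and $D$. Reject if there is no solution.
\item Output $Z$ if the $Z_i$ commute, and reject otherwise.
\end{enumerate}

\begin{theorem}\label{th:algo}
Under the hypotheses of Theorem~\ref{th:odd} or Theorem~\ref{th:two}, the algorithm outputs an extension of size $r$ if there is one, and rejects otherwise. For $p=2$ it runs in polynomial time. For $p=2k+1$ and $K$ infinite, the set $\cN$ need not be supplied: the problem can be solved in deterministic time $(n2^p)^{O(p)}$, or in randomized time $(n2^p)^{O(1)}$.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:basic} and the two theorems, and~\eqref{eq:moment} has $O(n^3)$ unknowns. It remains to find $\cN$ when an extension $Z$ exists.

Embed $\Lambda^jP_\nu$ in $\Lambda^{j+1}P$ by multiplication by $\nu$. Then $\Omega_\nu$, $C_\nu$ and the multiplication $c_\nu$ by a row $c$ are represented on $K^n\otimes\Lambda^{k-1}P$ by matrices that are linear in $\nu$ and have at most $N=n2^p$ columns. Let $c\notin\cC(Z)$. By hypothesis some tight $\nu$ excludes $c$. This means that $\Omega_\nu$ has a nonzero minor of size $s\binom{2k}{k}$, and that $\binom{C_\nu}{c_\nu}$ has a nonzero minor of size $s\binom{2k}{k}+1$. The product of these minors is a nonzero polynomial in $\nu$ of degree at most $2N$.

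Fix $\Gamma\subseteq K$ with $|\Gamma|=4N$. By the Schwartz--Zippel lemma, at least half of the points of $\Gamma^p$ are tight and exclude $c$. We can therefore take for $\cN$ all tight points of $\Gamma^p$. Alternatively, each random point lowers the dimension of the current space with probability at least $1/2$ until that space equals $\cC(Z)$. So $O(np)$ random points suffice with high probability.
\end{proof}

\section{Genericity of the hypotheses}\label{sec:generic}

From now on $K$ is infinite. Since $K$-points are Zariski dense, we argue over $\Kb$ and write $K$ for it. For $Z_i=R^{-1}\Delta_iR$, split $R=(V\,|\,Y')$ and $R^{-1}=\binom{U}{Y}$, where $V$ has $n$ columns and $U$ has $n$ rows. Then
$$A_i=U\Delta_iV,\qquad C_i=Y\Delta_iV,\qquad UV=I_n,\qquad YV=0,\qquad UY'=0.$$
Let $u_j\in K^n$ and $y_j\in K^s$ be the columns of $U$ and $Y$. Let $v_j\in K^n$ and $y'_j\in K^s$ be the transposed rows of $V$ and $Y'$. Put
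$$\bar w_j=((\Delta_1)_{jj},\ldots,(\Delta_p)_{jj})\in P,\qquad w_j=(1,\bar w_j)\in K\oplus P.$$
The linear relations among the $v_j$ are exactly those of the form $\sum_j(ty_j)v_j=0$ with $t\in K^{1\times s}$. The same holds for the $u_j$ with respect to the $y'_j$.

The only constraint on $(Y,Y')$ is $YY'=I_s$. All conditions below are invariant under scaling the $w_j$ and under a change of basis applied to the $y'_j$. We may therefore treat the $w_j,y_j,y'_j$ as independent generic vectors. The transposed tuple $Z^T$ is generic as well.

\subsection{An interpolation lemma}

Write $\iota_w$ for contraction with a vector $w$. For $\eta\in K^{1\times s}\otimes\Lambda^k(K^q)^*$ and $y\in K^s$, let $\eta(y)$ be the $k$-form obtained by evaluation at $y$.

\begin{lemma}\label{lem:interp}
Let $1\leq k\leq q$ and $m\geq s+(q-k)\lceil s/k\rceil$. For generic $x_1,\ldots,x_m\in K^q$ and $y_1,\ldots,y_m\in K^s$, the only $\eta$ with $\iota_{x_j}\eta(y_j)=0$ for all $j$ is $\eta=0$.
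\end{lemma}
\begin{proof}
The condition is open, so one example suffices. Form $q$ disjoint groups of indices: $q-k$ groups of size $\lceil s/k\rceil$, and $k$ groups of at most that size which together contain $s$ indices. Any $k$ groups contain at least $s$ indices. Let $x_j$ be the $i$th basis vector for $j$ in group $i$, and let any $s$ of the $y_j$ be independent. For $|I|=k$, the coefficient $\eta_I\in K^{1\times s}$ vanishes on $y_j$ for all $j$ in the groups indexed by $I$. Hence $\eta_I=0$.
\end{proof}

\begin{lemma}\label{lem:gale}
Let $P'$ be a quotient of $P$. Suppose that no nonzero $\eta\in K^{1\times s}\otimes\Lambda^k(K\oplus P')^*$ satisfies $\iota_{w_j}\eta(y_j)=0$ for all $j$. Then multiplication by $C$ maps $K^n\otimes\Lambda^{k-1}P'$ onto $K^s\otimes\Lambda^kP'$. For a fixed $P'$ this holds generically if $n\geq(\dim P'+1-k)\lceil s/k\rceil$.
\end{lemma}
\begin{proof}
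Let $\zeta\in K^{1\times s}\otimes\Lambda^kP'^*$ vanish on the image. Since $C=\sum_jy_jv_j^T\otimes\bar w_j$, we have $\sum_jv_j\otimes\iota_{\bar w_j}\zeta(y_j)=0$. By the description of the relations among the $v_j$, there is $\theta\in K^{1\times s}\otimes\Lambda^{k-1}P'^*$ with $\iota_{\bar w_j}\zeta(y_j)=\theta(y_j)$ for all $j$. This implies $\iota_{\bar w_j}\theta(y_j)=0$.

Let $z_0$ be the first coordinate on $K\oplus P'$. Then $\eta=\zeta-z_0\wedge\theta$ satisfies $\iota_{w_j}\eta(y_j)=0$ for all $j$, so $\eta=0$ and $\zeta=0$. The last claim follows from Lemma~\ref{lem:interp} with $m=n+s$.
\end{proof}

Taking $k=\dim P'=1$, we see that $\rk C_1=s$ generically when $s\leq n$. By Lemma~\ref{lem:glue}, it suffices to prove cases (b) and (c) of Theorem~\ref{th:main} for $p=2k+1$ and $p=r-1$ respectively.

\subsection{An odd number of matrices}

We will use the standard fact that a function on affine space which is regular outside a closed set of codimension at least 2 is a polynomial.

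\begin{theorem}\label{th:genodd}
If $p=2k+1$ and $(k+1)\lceil s/k\rceil<n$, the hypothesis of Theorem~\ref{th:odd} holds generically.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gale}, $C_\nu$ is generically surjective. Under the perfect pairings $\Lambda^jP_\nu\times\Lambda^{2k-j}P_\nu\to\Lambda^{2k}P_\nu$, the transpose of $B_\nu$ is, up to sign, the map $C_\nu$ of the tuple $Z^T$. So $B_\nu$ is generically injective. Hence, for generic $Z$, the tight vectors form a dense open set.

{\em Step 1: for generic $Z$, the map $C_\nu$ is surjective outside a set of codimension at least 2.}
Consider the linear system
$$\iota_\nu\eta=0,\qquad \iota_{w_j}\eta(y_j)=0\quad(1\leq j\leq r)$$
in the unknown $\eta\in K^{1\times s}\otimes\Lambda^k(K\oplus P)^*$. By Lemma~\ref{lem:gale}, $C_\nu$ is surjective when this system has only the zero solution. Let $g$ be the greatest common divisor of its maximal minors, as polynomials in $\nu$, the $\bar w_j$ and the $y_j$.

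Fix $\nu\neq0$ and $j$. Since $r-1\geq s+(k+1)\lceil s/k\rceil$, Lemma~\ref{lem:interp} shows that generically the system has only the zero solution even without the $j$th equation. So $g$ divides a nonzero minor that does not involve $(\bar w_j,y_j)$. This holds for every $j$, so $g$ depends only on $\nu$. By the same fact $g(\nu)\neq0$ for all $\nu\neq 0$, so $g$ is constant. The common zero set of the minors thus has codimension at least 2, and so does its fiber over a generic $(\bar w_j,y_j)_j$.

{\em Step 2: if a row $c$ annihilates $\ker C_\nu$ for a dense set of $\nu$, then $c\in\cC(Z)$.}
Let $O$ be the open set where $C_\nu$ is surjective. By continuity $c$ annihilates $\ker C_\nu$ for all $\nu\in O$. Denoting the rows of $C$ by $c^1,\ldots,c^s$, we obtain unique endomorphisms $\psi^h_\nu$ of $\Lambda^kP_\nu$ such that
$$c\wedge x=\sum_h\psi^h_\nu(c^h\wedge x)\qquad\text{for all }x\in K^n\otimes\Lambda^{k-1}P_\nu.$$
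They are regular in $\nu\in O$ and depend only on the line $K\nu$.

Fix $h$, and set $G(\nu,\zeta)=\nu\wedge\psi^h_\nu(\zeta)\in\Lambda^{k+1}P$ for $\zeta\in\Lambda^kP$. By Step 1, $G$ is polynomial in $\nu$. It is homogeneous of degree 1 in $\nu$, hence bilinear. It vanishes when $\zeta\in\nu\wedge\Lambda^{k-1}P$, so $G(\nu,\zeta)=H(\nu\wedge\zeta)$ for an endomorphism $H$ of $\Lambda^{k+1}P$.

We have $\nu\wedge H(\nu\wedge\zeta)=0$ identically. So $H(\nu_0\wedge\cdots\wedge\nu_k)$ is annihilated by each $\nu_i$, and every decomposable vector is an eigenvector of $H$. Decomposable vectors form an irreducible variety which spans $\Lambda^{k+1}P$, so $H$ is a scalar $t_h$. Thus $\psi_\nu^h=t_h$, and $c-\sum_ht_hc^h$ vanishes modulo every $\nu\in O$. It is therefore zero.

By Step 2, the constraints from all tight vectors with coordinates in the ground field cut out $\cC(Z)$. Finitely many of them already do so.
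\end{proof}

This completes the proofs of Theorem~\ref{th:three} and of Theorem~\ref{th:main}(b). By~\eqref{eq:factor}, tight vectors can exist only if $s\leq kn/(k+1)$. So the criterion is used up to its limit, within an additive term $O(k)$.

\subsection{Two matrices}

Let $p=2$. If $n\geq 2s$, Lemma~\ref{lem:gale} applied to $Z$ and $Z^T$ with $k=1$ shows that $\rk[A_1,A_2]=2s$ generically, as was proved in~\cite{K1}. For a row $\xi$ of $s$ polynomials in $z_1,z_2$, put
$$\ev(\xi)=(\xi(\bar w_j)y_j)_{1\leq j\leq r}\in K^{1\times r}.$$
Then $\ev(z_i\xi)=\ev(\xi)\Delta_i$. Let $\Xi$ be the space of rows $\xi$ of degree at most 2 with $\ev(\xi)=0$. We also view its elements as rows of quadratic forms on $\mathbb P^2$.

\begin{lemma}\label{lem:nozero}
If $r\geq 5s+2$, then generically no nonzero element of $\Xi$ vanishes at a point of $\mathbb P^2$.
\end{lemma}
\begin{proof}
The rows of $s$ quadratic forms with a common zero form a closed subset of $\mathbb P^{6s-1}$ of dimension at most $5s+1$. Each pair $(w_j,y_j)$ defines a hyperplane $\xi(w_j)y_j=0$, which can be chosen to avoid any finite set of points. So $5s+2$ successive hyperplanes can make the intersection empty, and emptiness is an open condition.
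\end{proof}

\begin{theorem}\label{th:gentwo}
If $r\geq5s+2$, that is, $r\leq(5n-2)/4$, the hypotheses of Theorem~\ref{th:two} hold generically.
\end{theorem}
\begin{proof}
Let $(m_\alpha)$ satisfy~\eqref{eq:moment}. We must show that $(m_{\epsilon_1},m_{\epsilon_2})\in\cC(Z)$. Choose $\mu_\alpha\in K^{1\times r}$ with $\mu_\alpha V=m_\alpha$ and $\mu_0=0$. We have $\Delta_iV=VA_i+Y'C_i$. Moreover, $\mu V\in E$ if and only if $\mu=\ev(\ell)$ for some $\ell$ of degree at most 1. Hence
$$\mu_{\alpha+\epsilon_i}-\mu_\alpha\Delta_i=\ev(\ell_{\alpha,i}),\qquad\deg\ell_{\alpha,i}\leq1.$$
Computing $\mu_{\alpha+\epsilon_1+\epsilon_2}$ in two ways shows that, for $|\alpha|\leq d-2$,
$$\xi_\alpha:=(\ell_{\alpha+\epsilon_1,2}-z_1\ell_{\alpha,2})-(\ell_{\alpha+\epsilon_2,1}-z_2\ell_{\alpha,1})\in\Xi.$$
Write $[z^\beta]$ for the coefficient of $z^\beta$. For $|\alpha|\leq d-4$ we have
\begin{equation}\label{eq:telescope}
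\sum_{|\beta|\leq2}[z^\beta]\,\xi_{\alpha+\beta}=0,
\end{equation}
because the two terms in each pair of parentheses contribute the same amount.

We claim that $\xi_0=0$. We may assume that $\tau=\dim\Xi$ is positive. Let $X=\sum_\beta X_\beta z^\beta$ be a $\tau\times s$ matrix whose rows form a basis of $\Xi$. By Lemma~\ref{lem:nozero}, $X$ has rank $\tau$ at every point of $\mathbb P^2$. So $\tau\leq s$, and the maximal minors of $X$ are forms of degree $2\tau$ without common zero. Three generic linear combinations of them form a regular sequence, so their ideal contains all forms of degree $6\tau-2$. After dehomogenizing, we can write 1 as a combination of these minors with coefficients of degree at most $4\tau-2$. Using adjugates, we obtain a polynomial matrix $G=\sum_\alpha G_\alpha z^\alpha$ with $XG=I_\tau$ and $\deg G\leq6\tau-4\leq d-4$.

Write $\xi_\alpha=\gamma_\alpha X$ with $\gamma_\alpha\in K^{1\times\tau}$. Then~\eqref{eq:telescope} reads $\sum_\beta\gamma_{\alpha+\beta}X_\beta=0$. Therefore
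$$\gamma_0=\sum_{\alpha,\beta}\gamma_{\alpha+\beta}X_\beta G_\alpha=0,$$
which proves the claim.

The quadratic part of the identity $\xi_0=0$ shows that $\ell_{0,i}=z_it+t_i$ for constant rows $t,t_1,t_2$. Thus $m_{\epsilon_i}=\ev(\ell_{0,i})V=tY\Delta_iV=tC_i$.
\end{proof}

This proves Theorem~\ref{th:main}(a).

\section{The exact range of uniqueness}\label{sec:exact}

\subsection{Two matrices: proof of Theorem~\ref{th:exact}}

By Proposition~\ref{prop:non} we may assume $n\geq2s+2$. Since $n\geq11$, either $r\geq3s+3$, or $r=3s+2$ and $s\geq5$. By Lemma~\ref{lem:interp} with $k=1$, any $3s$ of the vectors $y_j\otimes w_j$ form a basis of $K^s\otimes K^3$. The same holds for the $y'_j\otimes w_j$.

For an index $i$, let $\cQ_i$ be the space of $s\times s$ matrices $Q$ of quadratic forms on $K^3$ such that
$$Q(w_j)y_j=0\ \text{ for all }j,\qquad y_j'^TQ(w_j)=0\ \text{ for all }j\neq i.$$

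\begin{lemma}\label{lem:Q}
Generically $\cQ_i=0$ if $r\geq3s+3$, and $\dim\cQ_i\leq1$ if $r=3s+2$ and $s\geq3$.
\end{lemma}
\begin{proof}
It suffices to give examples. Choose the $w_j$ with no six on a conic. Form groups $G_1,\ldots,G_s$ of three indices, not containing $i$, and let $y_j$ be the basis vector $e_a$ of $K^s$ for $j\in G_a$. For the remaining indices let $y_j=y'_j=(1,\ldots,1)$.

If $r\geq3s+3$, take $y'_j=e_a$ on $G_a$. Each off-diagonal entry of $Q$ vanishes at six points, so $Q$ is diagonal. Then $Q_{aa}$ vanishes on $G_a$ and at three remaining points, so $Q=0$.

If $r=3s+2$, take $y'_j=e_a$ for two indices of $G_a$ and $y'_j=e_{a+1}$ for the third, with subscripts modulo $s$. The entry $Q_{ba}$ vanishes at six points unless $a\in\{b,b-1\}$. The entry $Q_{b,b-1}$ vanishes at five points, so it equals $\lambda_bq_b$ for a fixed conic $q_b$. The entry $Q_{bb}$ vanishes at four points and equals $-\lambda_bq_b$ at the two remaining points, so it is determined by $\lambda_b$. Let $h\neq i$ be the other remaining index. The condition $y_h'^TQ(w_h)=0$ gives $\lambda_{b+1}q_{b+1}(w_h)=\lambda_bq_b(w_h)$ for all $b$. Since $q_b(w_h)\neq0$, the scalar $\lambda_1$ determines $Q$.
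\end{proof}

Let $\cT\subseteq K^n\otimes K^n\otimes K^3$ be the sum over $j$ of the spaces
$$K^n\otimes v_j\otimes w_j+u_j\otimes K^n\otimes w_j+u_j\otimes v_j\otimes K^3.$$
Let $F$ be the span of the $v_j\otimes w_j$, and let $\widehat F=\{f\in K^n\otimes K^3:\ K^n\otimes f\subseteq\cT\}$. Clearly $F\subseteq\widehat F$.

\begin{lemma}\label{lem:xi}
There is a linear map $f\mapsto\xi_f$ from $\widehat F$ to $\Xi$, with kernel $F$, such that $\xi_f(w_i)\in\{y_i'^TQ(w_i):Q\in\cQ_i\}$ for every $i$. If $f=v\otimes w\in\widehat F$, then $\xi_f(w)=0$. If $v\otimes w\in F$, it is a multiple of some $v_j\otimes w_j$.
\end{lemma}
\begin{proof}
Denote the determinant on $K^3$ by $[\cdot,\cdot,\cdot]$. Write $f=\sum_jv_j\otimes f_j$. The $f_j\in K^3$ are determined up to a substitution $f_j\mapsto f_j+by_j$ with $b\in K^{3\times s}$.

Fix $i$. Since $u_i\otimes f\in\cT$, we can write $u_i\otimes f=\sum_{h,j}u_h\otimes v_j\otimes M_{hj}$ with $[w_h,w_j,M_{hj}]=0$ for all $h,j$. By the description of the relations among the $u_h$ and among the $v_j$,
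$$M_{hj}=\delta_{hi}f_j+a_jy'_h+b_hy_j\qquad\text{for some }a_j,b_h\in K^{3\times s}.$$
Define linear forms on $K^s\otimes K^3$ by $\alpha_j(y\otimes x)=[x,w_j,a_jy]$ and $\beta_h(y\otimes x)=-[w_h,x,b_hy]$. Then
\begin{equation}\label{eq:ab}
\delta_{hi}[w_i,w_j,f_j]+\alpha_j(y'_h\otimes w_h)=\beta_h(y_j\otimes w_j).
\end{equation}
The $y'_h\otimes w_h$ with $h\neq i$ span $K^s\otimes K^3$, and so do the $y_j\otimes w_j$. Hence the equations~\eqref{eq:ab} with $h\neq i$ yield a bilinear form $\Phi$ such that
$$\Phi(\cdot,y_j\otimes w_j)=\alpha_j\ \text{ for all }j,\qquad\Phi(y'_h\otimes w_h,\cdot)=\beta_h\ \text{ for }h\neq i.$$
Define $Q$ by $y'^TQ(x)y=\Phi(y'\otimes x,y\otimes x)$. Since $\alpha_j(y\otimes w_j)=\beta_h(y\otimes w_h)=0$, we have $Q\in\cQ_i$. For $h=i$, equation~\eqref{eq:ab} says that $[w_i,w_j,f_j]=\gamma(y_j\otimes w_j)$ for all $j$, where $\gamma=\beta_i-\Phi(y'_i\otimes w_i,\cdot)$. Note that $\gamma(y\otimes w_i)=-y_i'^TQ(w_i)y$.

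The $w_i$ span $K^3$. So for every $x\in K^3$ there is a unique linear form $\gamma_x$, linear in $x$, with $[x,w_j,f_j]=\gamma_x(y_j\otimes w_j)$ for all $j$. Define $\xi_f$ by $\xi_f(x)y=\gamma_x(y\otimes x)$. Then $\xi_f(w_j)y_j=0$, so $\xi_f\in\Xi$, and $\xi_f(w_i)$ has the stated form.

The substitution $f_j\mapsto f_j+by_j$ adds $[x,x',by]$ to $\gamma_x(y\otimes x')$, so $\xi_f$ depends only on $f$. Every trilinear form that is alternating in $(x,x')$ arises in this way. Hence $\xi_f=0$ if and only if we can arrange that $\gamma_x=0$ for all $x$. This means that $f_j\in Kw_j$ for all $j$, that is, $f\in F$.

If $f=v\otimes w$, we can take $f_j\in Kw$. Then $\gamma_w=0$ and $\xi_f(w)=0$. If moreover $f=\sum_j\lambda_jv_j\otimes w_j$, then $\lambda_jw_j-by_j\in Kw$ for some $b$ and all $j$. So $[w,w_j,by_j]=0$ for all $j$, which forces $\Ima b\subseteq Kw$. Thus $\lambda_jw_j\in Kw$ for all $j$, and at most one $\lambda_j$ is nonzero.
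\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $\Sigma$ be the closure of the set of pairs having an extension of size $r$. By the Motzkin--Taussky theorem, the map $(R,\Delta_1,\Delta_2)\mapsto A$ is dominant onto $\Sigma$. In characteristic 0 its differential at a generic point is onto the tangent space $T_A\Sigma$. Differentiating $I_n=UV$ and $A_i=U\Delta_iV$ shows that $(0,\dot A_1,\dot A_2)\in\cT$ for every $\dot A\in T_A\Sigma$.

Let $Z'$ be any extension of size $r$ of $A$. Conjugating it by $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ shows that $(A_i+XC'_i)_i\in\Sigma$ for all $X\in K^{n\times s}$. So $(XC'_i)_i\in T_A\Sigma$. Let $F'$ be the span of the rows of $(I_n,A_1,A_2)$ and of $(0,C'_1,C'_2)$. We have shown that $F'\subseteq\widehat F$. For $Z'=Z$ this space is $F$. Since $\rk[A_1,A_2]=2s$, all extensions of size $r$ are nondegenerate. By Lemma~\ref{lem:basic} it thus suffices to prove $F'\subseteq F$.

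If $r\geq3s+3$, Lemmas~\ref{lem:Q} and~\ref{lem:xi} show that each $\xi_f$ vanishes at all the $w_i$. Hence $\xi_f=0$ and $\widehat F=F$.

Now let $r=3s+2\geq17$. For $f,g\in\widehat F$, the rows $\xi_f(w_i)$ and $\xi_g(w_i)$ are proportional for each $i$. The $2\times2$ minors of $\binom{\xi_f}{\xi_g}$ are then quartics through at least 15 generic points, so they are zero.

The entries of a nonzero $\xi\in\Xi$ have no common factor. Indeed, a linear factor vanishes at no more than two of the $w_j$, and the linear cofactor would then vanish on $3s$ of the $y_j\otimes w_j$. A quadratic factor vanishes at no more than five of them, and the constant cofactor would then vanish on $s$ of the $y_j$. It follows that all the $\xi_f$ are scalar multiples of a single $\xi$. If $\xi=0$ we are done. Otherwise $\xi$ has at most four zeros in $\mathbb P^2$, by B\'ezout's theorem.

The commuting variety is irreducible and $A$ is generic in $\Sigma$. So the extensions in which $Z'_1$ has distinct eigenvalues are dense among all extensions of $A$. The condition $F'\subseteq F$ is closed, so we may assume that $Z'$ is of this kind. Then $F'$ has a basis of $r$ tensors $v'_j\otimes w'_j$, with the $w'_j$ distinct in $\mathbb P^2$. By Lemma~\ref{lem:xi} at most four of them lie outside $F$, and the others are multiples of tensors $v_j\otimes w_j$. So $F'$ contains $v_j\otimes w_j$ for all $j$ outside a set $J$ with $|J|\leq4$. It also contains $\sum_j(au_j)\,v_j\otimes w_j$ for every $a\in K^{1\times n}$. The $u_j$ with $j\in J$ are independent, so $F\subseteq F'$. Both spaces have dimension $r$, hence $F'=F$.
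\end{proof}

\subsection{Many matrices: proof of Theorem~\ref{th:main}(c)}

Let $n\geq4$, $s\leq n-1$ and $p=r-1$, in any characteristic. Lemma~\ref{lem:gale} with $k=p-1$, applied to $Z$ and $Z^T$, shows that $Z$ is generically nondegenerate.

For $\lambda\in K^p$ write $A_\lambda=\sum_i\lambda_iA_i$, and similarly for other tuples. Fix $b\in K^n$. Call a subspace of $K^p$ {\em isotropic} if $[A_\lambda,A_\mu]b=0$ for all $\lambda,\mu$ in it. Two examples are
$$L_b=\{\lambda:C_\lambda b=0\},\qquad N_b=\{\lambda:A_\lambda b\in Kb\}.$$

\begin{lemma}\label{lem:iso}
For generic $Z$ and $b$ we have $K^p=L_b\oplus N_b$, with $\dim L_b=n-1$. Every isotropic subspace of dimension $n-1$ is equal to $L_b$ or to $N_b$.
\end{lemma}
\begin{proof}
Rescaling the rows of $R$, we may assume that $Vb=\one=(1,\ldots,1)$. Then $\cV=\Ima V$ is a generic subspace of $K^r$ of dimension $n$ containing $\one$, and $\cY=\ker U$ is a generic subspace of dimension $s$. The diagonal of $\Delta_\lambda$ identifies $K^p$ with $K^r/K\one$. Under this identification $L_b=\cV/K\one$, and $N_b$ is the image of $\cY$. Let $\circ$ be the coordinatewise product. For $\lambda=v+y$ and $\mu=v'+y'$, with $v,v'\in\cV$ and $y,y'\in\cY$, we have
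\begin{equation}\label{eq:iso}
[A_\lambda,A_\mu]b=U(y\circ v'-y'\circ v).
\end{equation}

For a subspace $S\subseteq\cY$ of dimension $e\geq1$, let $S^\sharp=\{x\in K^r:x\circ S\subseteq\cY\}$. We claim that
\begin{equation}\label{eq:sharp}
\dim S^\sharp\leq s-e+1.
\end{equation}
Any $s$ coordinates are independent on $\cY$. Suppose that exactly $z$ coordinates vanish identically on $S$, and choose a nonzero $y\in S$ vanishing on $e-1$ more. The map $x\mapsto x\circ y$ from $S^\sharp$ to $\cY$ has rank at most $s-(z+e-1)$. An element $x$ of its kernel is supported on the zeros of $y$, of which there are at most $s-1$. For $y'\in S$, the vector $x\circ y'\in\cY$ then has at least $n+1\geq s$ zeros, so it vanishes. Hence $x$ is supported on the $z$ common zeros of $S$, and~\eqref{eq:sharp} follows.

Let $L$ be isotropic of dimension $n-1$. Let $S=L\cap N_b$, viewed in $\cY$, and let $e=\dim S$. If $e=n-1$, then $L=N_b$.

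Suppose that $0<e<n-1$. The projection of $L$ on $L_b$ has dimension $n-1-e$, so~\eqref{eq:iso} gives $\dim(S^\sharp\cap\cV)\geq n-e$. By~\eqref{eq:sharp}, this forces $s=n-1$, $\dim S^\sharp=s-e+1$ and $S^\sharp\subseteq\cV$. For fixed $\cY$, the space $S$ varies in a family of dimension at most $e(s-e)$. For each $S$, the inclusion is a condition of codimension $s(s-e)$ on $\cV$. Since $e<s$, this case does not occur for generic $\cV$.

Finally, suppose that $e=0$. Then $L$ is the graph of a linear map $\phi:L_b\to\cY$. Take a generic basis $\one,g_1,\ldots,g_{n-1}$ of $\cV$, and consider any three of the $g_i$, say $g_1,g_2,g_3$. Define $\eta\in K^r\otimes\Lambda^2K^4$ by
$$\eta_{0i}=\phi(g_i),\qquad\eta_{ih}=g_i\circ\phi(g_h)-g_h\circ\phi(g_i)\qquad(1\leq i,h\leq3).$$
By~\eqref{eq:iso}, $\eta\in\cY\otimes\Lambda^2K^4$. By construction, its $j$th coordinate is divisible by $x_j=(1,g_{1j},g_{2j},g_{3j})$ in the exterior algebra. The identification $\Lambda^2K^4\simeq\Lambda^2(K^4)^*$ turns this into the vanishing of the contraction with $x_j$. As $\cY=\Ima Y'$, we can apply Lemma~\ref{lem:interp} to the pairs $(x_j,y'_j)$, with $q=4$ and $k=2$. Its hypothesis holds because $r\geq2s+1$. So $\eta=0$, whence $\phi=0$ and $L=L_b$.
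\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $Z'$ be an extension of size $r$. The space $\{\lambda:C'_\lambda b=0\}$ is isotropic by~\eqref{eq:wedge}, and has dimension at least $p-s=n-1$. By Lemma~\ref{lem:iso}, it contains $L_b$ for a dense set of $b$, or it contains $N_b$ for a dense set of $b$.

The matrices $I_r,\Delta_1,\ldots,\Delta_p$ span the diagonal matrices. Hence the maps
$$\lambda\mapsto C_\lambda b,\qquad(\lambda_0,\lambda)\mapsto\lambda_0b+A_\lambda b$$
are surjective whenever at most one coordinate of $Vb$ vanishes, that is, outside a set of codimension 2. Outside this set we obtain a unique matrix $\psi_b$ with $C'_\lambda b=\psi_bC_\lambda b$ in the first case, and with $C'_\lambda b=\psi_b(\lambda_0b+A_\lambda b)$ in the second. It is regular and homogeneous of degree 0 in $b$, hence constant. In the first case $C'=\psi C$. In the second, setting $\lambda=0$ gives $\psi=0$, so $C'=0$. Either way $\cC(Z')\subseteq\cC(Z)$, and Lemma~\ref{lem:basic} gives uniqueness. Minimality follows since $Z$ is nondegenerate.

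For the algorithm, pick a random $b$. Compute $N_b$ from $A$, and choose a complement $L^0$ of it. The other complements are the graphs of the linear maps $\phi:L^0\to N_b$. Since $N_b$ is isotropic, isotropy of such a graph is a {\em linear} system in $\phi$. By Lemma~\ref{lem:iso} its unique solution is $L_b$. We then impose on a row $c\in K^{1\times n}\otimes P$ the conditions $c_\lambda b=0$ for $\lambda\in L_b$.

By the argument of the first case, these conditions over all generic $b$ cut out $\cC(Z)$. By Cramer's rule, the vectors $b$ for which the computation fails, or which do not exclude a given $c\notin\cC(Z)$, lie on a hypersurface of degree polynomial in $n$. So $np$ random vectors from a grid of polynomial side yield $\cC(Z)$ with high probability. We finish with steps 2 to 4 of Section~\ref{sec:algo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
We use the reduction of~\cite{K2}. After scaling the rank one terms, the slices are $T_0=\widetilde UV$ and $T_i=\widetilde U\Delta_iV$, with generic $\widetilde U$, $V$ and $\Delta_i$. The matrices $A_i=T_0^{-1}T_i$ form a generic input for Theorem~\ref{th:main}, with $U=T_0^{-1}\widetilde U$. Compute their extension and diagonalize its first matrix. This matrix has distinct eigenvalues, so the whole tuple becomes diagonal. We recover $U$, $V$ and the $\Delta_i$ up to permutation and scaling, and hence the decomposition.
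\end{proof}

\end{document}
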